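\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{Ric}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\we}{\wedge}
\newcommand{\wht}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Hermitian Einstein--Weyl surfaces]{Einstein--Weyl structures on compact complex surfaces and weighted solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify non-closed Einstein--Weyl structures with Hermitian conformal class on compact complex surfaces. They exist precisely on the five del Pezzo surfaces of degree at least six. Each is conformally K\"ahler, with conformal factor functionally dependent on a Killing potential. This dependence gives a bijection with weighted solitons for an explicit family of weights, and so reduces the classification to a barycenter condition on a polygon. On the projective plane and its one-point blow-up only the known $U(2)$-invariant structures occur. The other three surfaces carry families of cohomogeneity two.
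\end{abstract}
\maketitle

\section{Introduction}
The Einstein condition has a conformally invariant generalization. An Einstein--Weyl structure is a conformal class $[g]$ with a torsion-free connection $D$ such that
$$Dg=-2\theta_g\otimes g,\qquad \sym\ri^D=\Lambda g,$$
for a $1$-form $\theta_g$ and a function $\Lambda$. It is called closed, or exact, if $\theta_g$ is. Exact structures are Einstein metrics up to scale. See \cite{CP} for a survey.

We consider the problem of classifying these structures on a compact complex surface $(M,J)$ when $[g]$ is Hermitian. We call such a structure \emph{Hermitian}, and we do not require $DJ=0$. In the exact case the answer is due to LeBrun \cite{L2,L3} and Chen, LeBrun and Weber \cite{CLW}: the metric is K\"ahler--Einstein, or is the Page metric, or is their metric on the two-point blow-up of $\CP^2$. Closed non-exact structures in dimension four are locally modelled on $S^1\times S^3$ \cite{Ga}. It remains to treat the non-closed case.

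The Hermitian examples known in that case have cohomogeneity one. They were found by Pedersen and Swann \cite{PS} and by Madsen, Pedersen, Poon and Swann \cite{MPPS}, and their list was corrected by Bonneau \cite{Bo}. The closest general result is Jelonek's \cite{Je}. He assumes that $[g]$ is conformally K\"ahler and that $\ri^D$ is $J$-invariant, and concludes that there is a special K\"ahler--Ricci potential. By \cite{DM}, the manifold is then a projective space or a $\CP^1$-bundle. The preprint \cite{Je} states this for dimension at least four. We will see that both assumptions hold automatically on a compact surface, but that the conclusion fails there.

Our strategy comes from Maschler's study of conformally K\"ahler Ricci solitons \cite[\S6]{Ma}. He assumes that the conformal factor and the soliton potential are functionally dependent. He then expresses both through one Killing potential, determined by an ODE, and obtains a Ricci--Hessian equation. Differentiating that equation leads to special K\"ahler--Ricci potentials, except for one branch in dimension four, which was studied further in \cite{DP}. For Einstein--Weyl surfaces we prove the functional dependence instead of assuming it. The resulting equation always lies on the analogue of the exceptional branch, and we solve it globally by turning it into a weighted soliton equation.

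The main results are Theorems \ref{corr}, \ref{class} and \ref{list}. The first is the correspondence with weighted solitons. The second shows that $M$ is a toric del Pezzo surface, and parametrizes the structures by the solutions $(\xi,c)$ of an explicit barycenter condition, where $\xi\in\R^2\setminus\{0\}$ and $|c|<\pi/2$. The third determines which $\xi$ occur, with the following outcome.
\begin{itemize}
\item On $\CP^2$ and its one-point blow-up, every structure is $U(2)$-invariant, and so is among the known examples.
\item On $\CP^1\times\CP^1$ and the three-point blow-up of $\CP^2$, there is exactly one structure for each $\xi\ne0$.
\item On the two-point blow-up, $\xi$ occurs if and only if it lies on the axis of symmetry of the polygon.
\end{itemize}
In the last case each $\xi$ on the axis gives finitely many values of $c$. We do not decide whether there is only one.

Background is collected in \S\ref{prel}, and two forms of the Einstein--Weyl equation are derived in \S\ref{forms}. In \S\ref{herm} we prove the conformally K\"ahler property and functional dependence. Weighted solitons are reviewed in \S\ref{sol}, the correspondence is established in \S\ref{dep}, and the classification is given in \S\ref{cl}. An appendix, \S\ref{app}, contains the elementary argument that excludes non-symmetric $\xi$.

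\section{Preliminaries}\label{prel}
Manifolds are connected and of real dimension four. The $1$-form of a Weyl connection transforms by $\theta_{g/\tau^2}=\theta_g+d\log\tau$. If the $1$-form of $D$ is that of a second Weyl connection $D'$ plus $\psi$, then
\begin{equation}\label{change}
\sym\ri^D\equiv\sym\ri^{D'}-2(\sym D'\psi-\psi\otimes\psi)\pmod g.
\end{equation}
On a compact Einstein--Weyl manifold there is a metric $\wht g\in[g]$, unique up to a constant factor, for which $\theta=\theta_{\wht g}$ is coclosed. The vector field $K$ that is $\wht g$-dual to $\theta$ is then a Killing field of $\wht g$ \cite{Ga,To}. We call $\wht g$ the Gauduchon metric. The next fact is known \cite{PS}.

\begin{Proposition}\label{b1}
A compact non-closed Einstein--Weyl four-manifold has $b_1=0$.
\end{Proposition}
Indeed, \eqref{change} gives $\wht\ri=f\wht g-2\theta\otimes\theta$ for a function $f$. By the contracted Bianchi identity, $f-2|\theta|^2$ is a constant $f_0$. Bochner's formula for $K$ reads $\int|\wht\nabla\theta|^2=f_0\int|\theta|^2$, so $f_0>0$. Hence $\wht\ri\ge f_0\wht g>0$.

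For a K\"ahler metric $g$ we write $\omega=g(J\cdot,\cdot)$, $d^cf=-df\circ J$, and $\rho$ for the Ricci form. Let $\sig$ be a nonconstant Killing potential, so that $K=J\nabla\sig$ is a holomorphic Killing field, and put $Q=|\nabla\sig|^2$. Recall that $\nabla d\sig$ is $J$-invariant and is nonzero at critical points. The set $M'=\{K\ne0\}$ is connected and dense.

On $M'$ we use LeBrun's local form \cite{L1}. Choose a local holomorphic function $z=z_1+iz_2$ with $dz\ne0$ and $dz(K)=0$. Set $W=1/Q$, $\eta=Wd^c\sig$ and $dA=dz_1\we dz_2$. Then
\begin{equation}\label{ansatz}
g=W(d\sig^2+E|dz|^2)+W^{-1}\eta^2,\qquad \omega=d\sig\we\eta+WE\,dA,
\end{equation}
where $W$ and $E$ are positive functions of $(z_1,z_2,\sig)$. With subscripts denoting partial derivatives,
\begin{equation}\label{deta}
d\eta=(W_1\,dz_2-W_2\,dz_1)\we d\sig+(WE)_\sig\,dA.
\end{equation}
Conversely, given $\eta$ with $\eta(K)=1$, condition \eqref{deta} says that \eqref{ansatz} is K\"ahler with Killing potential $\sig$. One has $\Delta\sig=E_\sig/(WE)$. The holomorphic form $dz\we(Wd\sig+i\eta)$ has squared norm proportional to $1/E$, so $\rho=-\frac12dd^c\log E$.

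For a positive function $f(\sig)$, put $U=\log(E/f)$ and
\begin{equation}\label{Theta}
\Theta=-\tfrac12d^cU=-\tfrac12(U_1\,dz_2-U_2\,dz_1)-\frac{U_\sig}{2W}\,\eta.
\end{equation}
It follows that
\begin{equation}\label{dTheta}
d\Theta=\rho+\tfrac12dd^c\log f,\qquad
\Theta(K)=-\frac{U_\sig}{2W}=-\tfrac12\big(\Delta\sig-Qf'/f\big).
\end{equation}

\section{Two forms of the Einstein--Weyl equation}\label{forms}
Let $D$ be a Hermitian Einstein--Weyl structure on a compact complex surface, with $\wht g$, $\theta$, $K$ as above. A Hermitian surface has a unique Weyl connection $\nabla$ with $\nabla J=0$ (see \cite{CP}). It is the Levi-Civita connection of the K\"ahler metric in $[g]$, when there is one. Write $\nabla\wht g=-2\varphi\otimes\wht g$. The form $\wht\omega=\wht g(J\cdot,\cdot)$ satisfies $d\wht\omega=-2\varphi\we\wht\omega$, so $d\varphi\we\wht\omega=0$.

Let the indices $i,j,k$ refer to a local frame $e_1,e_2$ of $T^{0,1}M$, a bundle preserved by $\nabla$. Put
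$$\alpha_i=\theta(e_i),\quad\beta_i=\varphi(e_i),\quad A_{ij}=d\varphi(e_i,e_j),\quad S_{ij}=\wht g(\nabla_{e_i}K,e_j).$$
Since $K$ is Killing and $T^{0,1}M$ is null, $S$ is skew-symmetric.

The curvature $R$ of $\nabla$ preserves types. The first Bianchi identity therefore shows that $R(e_i,e_j)$ vanishes on $T^{1,0}M$. As $\nabla\wht g=-2\varphi\otimes\wht g$, it acts on $T^{0,1}M$ as multiplication by $2A_{ij}$. Thus
\begin{equation}\label{ricid}
(\nabla_i\nabla_j-\nabla_j\nabla_i)\chi=-2lA_{ij}\,\chi\quad\text{for every $(0,l)$-form }\chi,
\end{equation}
and $\ri^\nabla$ is skew-symmetric on $T^{0,1}M$. Differentiating $\theta=\wht g(K,\cdot)$, and applying \eqref{change} with $\psi=\theta-\varphi$, we obtain
\begin{equation}\label{first}
\begin{aligned}
\mathrm{i)}&\ \ \nabla_i\alpha_j=-2\beta_i\alpha_j+S_{ij},\\
\mathrm{ii)}&\ \ \nabla_i\beta_j=-\beta_i\beta_j-\alpha_i\alpha_j+\tfrac12A_{ij}.
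\end{aligned}
\end{equation}

The second form of the equation concerns a K\"ahler metric $g$ with a nonconstant Killing potential $\sig$. From now on
$$q=1+\sig^2,\qquad t=\arctan\sig.$$

\begin{Proposition}\label{RH}
The Weyl connection with
\begin{equation}\label{thg}
\theta_g=q^{-1}(d^c\sig-\sig\,d\sig)=d^ct+d\log\cos t
\end{equation}
is Einstein--Weyl if and only if, for some function $\gamma$,
\begin{equation}\label{main}
\rho+\tfrac12dd^c\log q=\gamma\omega-q^{-1}d\sig\we d^c\sig.
\end{equation}
If $M$ is compact, this connection is not closed.
\end{Proposition}
To see this, note that $\sym\nabla d^c\sig=0$. By \eqref{change}, the Einstein--Weyl condition becomes the Ricci--Hessian type equation
$$\ri+2\sig q^{-1}\nabla d\sig+2q^{-2}(d\sig\otimes d\sig+d^c\sig\otimes d^c\sig)=\gamma g.$$
All its terms are $J$-invariant. Passing to $2$-forms and using
$$\tfrac12dd^c\log q=\sig q^{-1}dd^c\sig+(1-\sig^2)q^{-2}d\sig\we d^c\sig$$
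gives \eqref{main}. Finally, $d\theta_g=dd^ct$ is nonzero at a critical point of $\sig$.

Note that $d\theta_g$ has type $(1,1)$. Hence $\ri^D$ is $J$-invariant whenever \eqref{main} holds.

\section{The Hermitian condition and the Killing field}\label{herm}
For Einstein metrics, the K\"ahler conclusion below comes from the Riemannian Goldberg--Sachs theorem \cite{AG,L2}. Here it comes from the integrability conditions of \eqref{first}.

\begin{Theorem}\label{ck}
For a non-closed Hermitian Einstein--Weyl structure on a compact complex surface, there is a positive function $\tau$ such that $g=\tau^2\wht g$ is K\"ahler. Moreover, $K=J\nabla\sig$ for a nonconstant Killing potential $\sig$ of $g$, and
$$d\tau\we d\sig=0.$$
\end{Theorem}
\begin{proof}
Since $T^{0,1}M$ has rank two, every tensor $Y_{kij}$ that is skew in $i,j$ satisfies $Y_{kij}-Y_{ikj}=-Y_{jki}$. We use this repeatedly.

Apply $\nabla_k$ to (\ref{first}.i), skew-symmetrize in $k,i$, and use \eqref{ricid}. This gives $\nabla_jS=-2\beta_jS$. Differentiating once more and using \eqref{ricid} again yields $-2A_{ij}S=-4A_{ij}S$. Hence $A=0$ wherever $S\ne0$.

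Next consider an open set on which $S=0$, and put $B_{ij}=\beta_i\alpha_j-\beta_j\alpha_i$. Applying $\nabla_k$ to (\ref{first}.ii) and skew-symmetrizing in $k,i$ gives
$$-2A_{ki}\beta_j=-\tfrac32A_{ki}\beta_j+3B_{ki}\alpha_j-\tfrac12\nabla_jA_{ki}.$$
This, and direct differentiation of $B$ using \eqref{first}, show that
\begin{equation}\label{AB}
\nabla_jA=\beta_jA+6\alpha_jB,\qquad \nabla_jB=-3\beta_jB-\tfrac12\alpha_jA.
\end{equation}
As $\nabla_i\alpha_j-\nabla_j\alpha_i=-2B_{ij}$, it follows that
$$-4A_{ij}A=(\nabla_i\nabla_j-\nabla_j\nabla_i)A=A_{ij}A-(6+12+18)B_{ij}B.$$
Thus $5A\otimes A=36B\otimes B$. Near a point where $B\neq0$ we would have $A=eB$, for a constant $e$ with $e^2=36/5$. Then \eqref{AB} would give $4e\beta+(6+e^2/2)\alpha=0$, and so $B=0$. Therefore $A=B=0$ on the open set.

We conclude that $A=0$ on a dense set, and hence everywhere. The exact form $d\varphi$ is now primitive of type $(1,1)$, that is, anti-self-dual. It vanishes because $M$ is compact. By Proposition \ref{b1}, $\varphi=d\log\tau$ for some $\tau$, and $g=\tau^2\wht g$ is K\"ahler.

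The K\"ahler form $\omega$ is closed and self-dual, hence $\wht g$-harmonic. It is therefore preserved by every Killing field of $\wht g$. So $K$ preserves $\omega$, and with it $\tau$, $g$ and $J$. As $b_1=0$, we have $K=J\nabla\sig$ for a Killing potential $\sig$.

Since $K$ is holomorphic, $S=0$, and so $B=0$ on all of $M$. Now
\begin{equation}\label{ab}
\beta=\bar\partial\log\tau,\qquad \alpha=i\tau^{-2}\bar\partial\sig,
\end{equation}
so $\bar\partial\tau\we\bar\partial\sig=0$. On $M'$ this places $\nabla\tau$ in the span of $\nabla\sig$ and $K$. As $d\tau(K)=0$, the result follows.
\end{proof}

\section{Weighted solitons}\label{sol}
Let $v$ be a smooth positive function on $\R$. By a \emph{$v$-soliton with potential $x$} we mean a compact K\"ahler surface $(M,\wt J,\wt g)$ with a nonconstant Killing potential $x$ such that
\begin{equation}\label{vsol}
\wt\rho-\tfrac12d\wt d^c\log v(x)=\wt\omega,\qquad \wt\Delta x+(v_x/v)\,|dx|^2_{\wt g}=-2x.
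\end{equation}
The second equation only fixes the additive constant in $x$. It says that $x$ is a component of the canonical moment map. See \cite{HL,AJL} for this notion.

The surface $(M,\wt J)$ is Fano and has a nonzero holomorphic vector field $K=\wt J\wt\nabla x$. It is therefore one of the five toric del Pezzo surfaces, those of degree at least six. Put $\lam_1=\mu_1$, $\lam_2=\mu_2$ and $\lam_3=-\mu_1-\mu_2$ on $\R^2$. The canonical moment polygons $P$ are as follows.
\begin{center}
\begin{tabular}{ll}
$\CP^2$: & $\lam_1,\lam_2,\lam_3\ge-1$,\\
one-point blow-up: & $\lam_1,\lam_2\ge-1$, \ $|\lam_3|\le1$,\\
two-point blow-up: & $|\lam_1|,|\lam_2|\le1$, \ $\lam_3\ge-1$,\\
three-point blow-up: & $|\lam_1|,|\lam_2|,|\lam_3|\le1$,\\
$\CP^1\times\CP^1$: & $|\lam_1|,|\lam_2|\le1$.
\end{tabular}
\end{center}
Let $\Aut(P)$ be the group of lattice automorphisms of $P$. We use two known results.
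\begin{enumerate}
\item[(A)] For a $v$-soliton, the connected group of isometries preserving $K$ is a maximal compact subgroup of the connected centralizer of $K$ in $\Aut(M,\wt J)$ (\cite[Appendix B]{La}, with \cite[Proposition 1]{AJL}). In particular, the soliton is toric, and $x=\langle\xi,\mu\rangle$ for some $\xi\ne0$, where $\mu$ is the canonical moment map.
\item[(B)] A toric $v$-soliton with potential $\langle\xi,\mu\rangle$ exists if and only if $\int_P\mu\,v(\langle\xi,\mu\rangle)\,d\mu=0$. It is unique up to the action of the complex torus (\cite[\S3.1, Theorem 2]{Do}; see also \cite{BB} and \cite[Theorem 3]{AJL}).
\end{enumerate}

We now define our weights. For $|c|<\pi/2$ put
\begin{equation}\label{Xh}
X_c(\sig)=\tfrac12\big(\sig+q(t-c)\big),\qquad h=X_c'=1+\sig(t-c),
\end{equation}
where primes denote $d/d\sig$. One checks that
\begin{equation}\label{ids}
qh'=2X_c,\qquad qh-2\sig X_c=1,\qquad 2X_c-\sig h=t-c.
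\end{equation}
The function $X_c/q$ has derivative $q^{-2}$ and changes sign. So $h$ attains its minimum at the zero of $X_c$, where $h=1/q>0$. Thus $x=X_c(\sig)$ is a diffeomorphism of $\R$. Define functions of $x$ by
\begin{equation}\label{vw}
v=v_c=\frac1{qh^3},\qquad w=w_c=\frac1h.
\end{equation}
They satisfy $w_x=-2xv$ and $d\sig/dx=w$. Replacing $c$ by $-c$ has the effect of changing the signs of $x$ and $\sig$.

\section{Functional dependence}\label{dep}
We first use $d\tau\we d\sig=0$ to determine the conformal factor, in the manner of \cite[Proposition 6.1]{Ma}.

\begin{Proposition}\label{normal}
In Theorem \ref{ck} the $1$-form $\theta_g$ is given by \eqref{thg}, for a unique Killing potential $\sig$. In particular, \eqref{main} holds.
\end{Proposition}
\begin{proof}
Locally on $M'$, $\tau$ is a function of $\sig$. Since $\nabla_i\nabla_j\sig=0$, substituting \eqref{ab} in (\ref{first}.ii) gives $\tau''=\tau^{-3}$. Hence $\tau^2=a(\sig-\sig_0)^2+1/a$, with constants $a>0$ and $\sig_0$. These constants are the same throughout the connected set $M'$. Replace $\sig$, $\tau^2$ and $\wht g$ by $a(\sig-\sig_0)$, $a\tau^2$ and $\wht g/a$. Then $\tau^2=q$ and $\theta=q^{-1}d^c\sig$, which gives \eqref{thg}.

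In \eqref{thg} the form $d^ct$ is $g$-coclosed. The Hodge decomposition therefore determines $t$ up to an additive constant, and $\cos t$ up to a constant factor. Since $t$ is nonconstant and $|t|<\pi/2$, this determines $t$.
\end{proof}

Rescaling $g$ by a constant changes neither $\theta_g$ nor $\sig$. The next result fixes this scale. Let $U$ and $\Theta$ be as in \eqref{Theta} with $f=q$, and set
$$x=\Theta(K)=-\tfrac12(\Delta\sig-2\sig Q/q),$$
which is a smooth function on $M$.

\begin{Proposition}\label{ode}
Suppose that \eqref{main} holds on a compact surface. For a unique constant rescaling of $g$, and a unique $c\in(-\pi/2,\pi/2)$, one has
$$x=X_c(\sig),\qquad\gamma=h+Q/q.$$
\end{Proposition}
\begin{proof}
The left side of \eqref{main} is $d\Theta$, and $\Theta$ is $K$-invariant. Contracting with $K$ gives $dx=(\gamma-Q/q)\,d\sig$. So locally on $M'$ we have $x=X(\sig)$, with $X'=\gamma-Q/q$, and
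$$d\Theta=X'd\sig\we\eta+(X'WE+E/q)\,dA.$$
Apply $d$, using \eqref{deta} and $(E/q)_\sig=U_\sig E/q=-2XWE/q$. The result is
$$(X''-2X/q)\,WE\,d\sig\we dA=0.$$
Hence $qX''=2X$, and so $X=a_1q+a_2(\sig+qt)$. As before, the constants $a_1,a_2$ are global.

At a critical point of $\sig$ we have $x=-\frac12\Delta\sig$. Thus $x$ is negative at a minimum of $\sig$ and positive at a maximum. The function $t+\sig/q$ increases from $-\pi/2$ to $\pi/2$, so $a_2>0$ and $|a_1|<\pi a_2/2$. Multiplying $g$ by a constant divides $x$ by that constant. We can thus arrange that $a_2=1/2$, and then $c=-2a_1$.
\end{proof}

In dimensions above four, differentiating an equation of the form \eqref{main} forces $d\gamma\we d\sig=0$. That is how special K\"ahler--Ricci potentials arise. Here it gave only an ODE for $X$, and $Q$ need not be a function of $\sig$.

To construct solutions we need an estimate for solitons.

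\begin{Lemma}\label{est}
On a $v_c$-soliton with potential $x$, the function $\wt Q=|dx|^2_{\wt g}$ satisfies $\wt Q<qh^2$, where $\sig=X_c^{-1}(x)$.
\end{Lemma}
\begin{proof}
The claim is that $Z=v\wt Q-w$ is negative. Write $\wt g$ in the form \eqref{ansatz}, with data $(x,\wt W,\wt E)$. By \eqref{dTheta} with $f=1/v$, the second equation in \eqref{vsol} reads $(\log v\wt E)_x=-2x\wt W$. Together with $w_x=-2xv$, this gives
$$Z_j=-v\wt W^{-2}\,\wt W_j\quad(j=1,2),\qquad Z_x=-v\wt W^{-2}\wt E^{-1}(\wt W\wt E)_x.$$
Applying $d$ to \eqref{deta} yields $\wt W_{11}+\wt W_{22}+(\wt W\wt E)_{xx}=0$, that is,
$$(v^{-1}\wt W^2Z_1)_1+(v^{-1}\wt W^2Z_2)_2+(v^{-1}\wt W^2\wt EZ_x)_x=0.$$
So $Z$ obeys the strong maximum principle on $M'$. On the nonempty set $M\setminus M'$ we have $Z=-w<0$. A nonnegative maximum of $Z$ would thus be attained in $M'$. Then $Z$ would be constant on $M'$, and hence on $M$, which is a contradiction.
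\end{proof}

Given $(J,g,\sig,c)$ as in Proposition \ref{ode}, define
\begin{equation}\label{fwd}
\wt g=\gamma g-\frac{\gamma+h}{q\gamma}\,(d^c\sig)^2,\qquad
\wt\omega=\gamma\omega-q^{-1}d\sig\we d^c\sig,
\end{equation}
and define $\wt J$ by $\wt\omega=\wt g(\wt J\cdot,\cdot)$. The form $\wt\omega$ is a special biconformal change of $\omega$ in the sense of Derdzinski \cite{De}. It is the analogue of the positive representative of $c_1$ used by LeBrun in the Einstein case \cite{L2}. Here we change the complex structure as well.

\begin{Theorem}\label{corr}
On a compact four-manifold $M$, formulas \eqref{fwd} and $x=X_c(\sig)$ give a diffeomorphism-equivariant bijection between
\begin{enumerate}
\item[(i)] triples $(J,[g],D)$, where $([g],D)$ is a non-closed Hermitian Einstein--Weyl structure on the complex surface $(M,J)$, and
\item[(ii)] quadruples $(\wt J,\wt g,x,c)$, where $|c|<\pi/2$ and $(\wt J,\wt g)$ is a $v_c$-soliton with potential $x$.
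\end{enumerate}
The surfaces $(M,J)$ and $(M,\wt J)$ are biholomorphic.
\end{Theorem}
\begin{proof}
We begin with a local computation. Keep $K$, $z$ and $\eta$ fixed, and relate two sets of data for \eqref{ansatz} by
\begin{equation}\label{loc}
x=X_c(\sig),\qquad \wt E=h^2E,\qquad \wt W=\frac Wh+\frac1{qh^2}.
\end{equation}
With $Q=1/W$ and $\gamma=h+Q/q$ we have $\wt W=\gamma W/h^2$. From this one sees that the two metrics and the two $2$-forms in \eqref{ansatz} are related by \eqref{fwd}.

Put $U=\log(E/q)$ and $\wt U=\log(v\wt E)=U-\log h$. Using $qh'=2x$ and $\wt W\wt E=hWE+E/q$, we find
\begin{gather*}
h\,(\wt U_x+2x\wt W)=U_\sig+2xW,\qquad \wt W_j\,dx=W_j\,d\sig\quad(j=1,2),\\
(\wt W\wt E)_x=(WE)_\sig+\frac E{qh}\,(U_\sig+2xW).
\end{gather*}
Thus $U_\sig=-2xW$ if and only if $\wt U_x=-2x\wt W$. When this holds, \eqref{deta} for one set of data is equivalent to \eqref{deta} for the other. Moreover, the forms \eqref{Theta} built from $U$ and from $\wt U$ coincide, since both equal
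$$-\tfrac12(U_1\,dz_2-U_2\,dz_1)+x\eta.$$
By \eqref{dTheta}, equation \eqref{main} and the first equation in \eqref{vsol} are then the same equation, $d\Theta=\wt\omega$. The second equation in \eqref{vsol} is $\wt U_x=-2x\wt W$.

Start with data (i). Propositions \ref{normal} and \ref{ode} determine $g$, $\sig$ and $c$, and give $U_\sig=-2xW$. Since $\gamma\ge h>0$, the tensors \eqref{fwd} are smooth on $M$. On $M'$ they form a K\"ahler structure satisfying \eqref{vsol}, by the local computation. At the zeros of $K$ they equal $hg$ and $h\omega$, so they are nondegenerate there too. By continuity they define a $v_c$-soliton on $M$.

Conversely, start with data (ii). Put $\sig=X_c^{-1}(x)$ and solve \eqref{loc} for $E$ and $W$. Lemma \ref{est} says precisely that $W>0$. With $K^\flat=\wt g(K,\cdot)$, the inverse of \eqref{fwd} is
$$g=\frac{\wt g}\gamma+\frac{\gamma+h}{qh^4}\,(K^\flat)^2,\qquad
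\omega=\frac{\wt\omega}\gamma+\frac{dx\we K^\flat}{qh^3},\qquad
\gamma=\frac h{1-\wt Q/(qh^2)}.$$
These tensors are smooth and nondegenerate on $M$. By the local computation and continuity, they form a K\"ahler structure with Killing potential $\sig$ that satisfies \eqref{main} and $\Theta(K)=X_c(\sig)$. Proposition \ref{RH} now yields data (i). By the uniqueness statements in Propositions \ref{normal} and \ref{ode}, the two constructions are mutually inverse.

Finally, $\wt\omega$ has type $(1,1)$ for $J$, with eigenvalues $h$ and $\gamma$ relative to $\omega$. By \eqref{main} it represents $2\pi c_1(M,J)$. So $(M,J)$ is a del Pezzo surface diffeomorphic to $(M,\wt J)$. Del Pezzo surfaces of degree at least six are determined by their intersection forms, and the last claim follows.
\end{proof}

\section{The classification}\label{cl}
Two Hermitian structures are called isomorphic if a biholomorphism carries one to the other. The complex structure adds little information. Indeed, $b_+=1$ on a del Pezzo surface, so $[g]$ and the orientation determine $\omega$ up to a factor, and hence $J$ up to sign.

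\begin{Theorem}\label{class}
A compact complex surface with a non-closed Hermitian Einstein--Weyl structure is a del Pezzo surface of degree at least six. On such a surface, with polygon $P$, the isomorphism classes of these structures correspond bijectively to the $\Aut(P)$-orbits of pairs $(\xi,c)$ with $\xi\in\R^2\setminus\{0\}$, $|c|<\pi/2$ and
\begin{equation}\label{bar}
\int_P\mu\,v_c(\langle\xi,\mu\rangle)\,d\mu=0.
\end{equation}
\end{Theorem}
\begin{proof}
By Theorem \ref{corr} it suffices to classify the solitons. By (A) and (B), each arises from a solution of \eqref{bar}, and each solution gives one soliton up to isomorphism. Maximal tori of the compact group in (A) are conjugate. So an isomorphism of solitons can be adjusted to intertwine the tori, and it then induces an element of $\Aut(P)$ relating the two vectors $\xi$. Conversely, every element of $\Aut(P)$ is induced by an automorphism of the surface.
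\end{proof}

To solve \eqref{bar} we use the following properties of the weights. Write $x=\langle\xi,\mu\rangle$, and put $\Gamma(s)=w(-s)-w(s)$ for $s\geq0$.

\begin{Lemma}\label{wts}
\textup{(a)} The function $v$ is strictly increasing up to some point, and strictly decreasing after it.

\textup{(b)} If $c=0$ then $\Gamma=0$. If $c\ne0$ then $\Gamma$ has no zero on $(0,\infty)$.

\textup{(c)} Let $G$ be a convex polygon with $G=-G$, and let $\ell$ be a linear function. Let $s\Psi(s)$ be the integral of $\ell$ over the chord $G\cap\{x=s\}$. If $\Psi$ is nonincreasing on $(0,\infty)$ and not identically zero, then $\int_G\ell\,v(x)\,d\mu$ has the sign of $\Gamma$. This applies in particular to $\ell=x$.
\end{Lemma}
\begin{proof}
For (a), compute
$$-qh^2(\log v)_x=(3+5\sig^2)\Big(t-c+\frac{5\sig}{3+5\sig^2}\Big).$$
The last factor changes sign, and its derivative is $(24+20\sig^2)q^{-1}(3+5\sig^2)^{-2}>0$.

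For (b), recall that $w_c(-s)=w_{-c}(s)$. Suppose that $c\neq0$ and $w_c(s)=w_{-c}(s)=1/h$. Let $\sig_\pm=X_{\pm c}^{-1}(s)$. By \eqref{ids}, both numbers solve $h\sig^2-2s\sig+h-1=0$, and
$$\pm c=\arctan\sig_\pm+h\sig_\pm-2s.$$
They are therefore distinct, so $\sig_++\sig_-=2s/h$ and $1-\sig_+\sig_-=1/h>0$. Adding the two displayed equations gives $\arctan2s=2s$. Hence $s=0$.

For (c), we have $\Gamma_s=2s(v(s)-v(-s))$ and $\Gamma(0)=0$. Up to a positive factor, the integral thus equals $\int_0^\infty\Psi\Gamma_s\,ds=-\int_0^\infty\Gamma\,d\Psi$. For $\ell=x$, the function $\Psi$ is the chord length, which is even and concave on its support.
\end{proof}

\begin{Theorem}\label{list}
Each del Pezzo surface of degree at least six carries non-closed Hermitian Einstein--Weyl structures. More precisely:
\begin{enumerate}
\item[(i)] For $\CP^1\times\CP^1$ and the three-point blow-up of $\CP^2$, the solutions of \eqref{bar} with $\xi\ne0$ are exactly the pairs $(\xi,0)$.
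\item[(ii)] For $\CP^2$ and its blow-ups at one or two points, a vector $\xi\ne0$ occurs in a solution if and only if it is $\Aut(P)$-equivalent to $(a,a)$ for some $a$. It then occurs with finitely many values of $c$.
\item[(iii)] On $\CP^2$ and its one-point blow-up, every structure is $U(2)$-invariant. On the two- and three-point blow-ups, and on $\CP^1\times\CP^1$ when $\xi_1\xi_2\ne0$, the connected automorphism group of $([g],D)$ is a $2$-torus.
\end{enumerate}
\end{Theorem}
\begin{proof}
In (i) we have $P=-P$, and $v_0$ is even, so $c=0$ gives a solution. If $c\ne0$, then $\int_Pxv\,d\mu\ne0$ by Lemma \ref{wts}.

Necessity in (ii) is Proposition \ref{axis} below. For sufficiency let $\xi=(a,a)$. We may take $a>0$, since \eqref{bar} is invariant under $(\xi,c)\mapsto(-\xi,-c)$. By the symmetry of $P$, \eqref{bar} reduces to $\int_Pxv\,d\mu=0$.

For the three surfaces, in order, the chord $\mu_1+\mu_2=s$ has length proportional to $s+2$ on $[-2,1]$, to $s+2$ on $[-1,1]$, and to $2-|s|$ on $[-2,1]$. Integrate by parts using $2xv=-w_x$ and $w=d\sig/dx$. Regarding $\sig$ as a function of $x$, we find that the condition is the vanishing of, respectively,
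\begin{equation}\label{three}
\begin{aligned}
&\sig(a)-\sig(-2a)-3a\,w(a),\\
&\sig(a)-\sig(-a)+a\,w(-a)-3a\,w(a),\\
&2\sig(0)-\sig(-2a)-\sig(a)-a\,w(a).
\end{aligned}
\end{equation}

Let $\varepsilon=\pi/2-c$ tend to $0$. We have $X_c=X_*+\varepsilon q/2$ and $h=X_*'+\varepsilon\sig$, where $X_*$ is given by \eqref{Xh} with $c=\pi/2$. The function $X_*$ increases from $-\infty$ to $0$, with $X_*'>0$, and $X_*'=O(\sig^{-2})$ as $\sig\to+\infty$. For fixed $x<0$, both $\sig(x)$ and $w(x)$ therefore stay bounded. For fixed $x\ge0$ we get $\sig(x)\to+\infty$ and $\sqrt\varepsilon\,\sig(x)\to\sqrt{2x}$. For $x>0$ we also get $\sqrt\varepsilon\,w(x)\to1/\sqrt{2x}$.

After multiplication by $\sqrt\varepsilon$, the expressions \eqref{three} thus tend to
$$-\sqrt{a/2},\qquad-\sqrt{a/2},\qquad-3\sqrt{a/2}.$$
For $\varepsilon=\pi/2+c\to0$, the same argument with $x$ and $\sig$ reversed gives the limits
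$$2\sqrt a,\qquad 3\sqrt{a/2},\qquad 2\sqrt a.$$
Each expression is real-analytic in $c$ and has opposite signs near the two ends of $(-\pi/2,\pi/2)$. Its zero set is therefore finite and nonempty.

For (iii), automorphisms of $([g],D)$ are isometries of $\wht g$. Those in the identity component preserve the harmonic form $\omega$, and hence $J$. By Theorem \ref{corr}, this component is the group in (A). For $\CP^2$ and its one-point blow-up, the centralizer of $\xi=(a,a)$ has $U(2)$ as a maximal compact subgroup. In the other cases listed, its maximal compact subgroups are $2$-tori.
\end{proof}

The two- and three-point blow-ups are neither $\CP^2$ nor $\CP^1$-bundles. Their structures are conformally K\"ahler and have $J$-invariant $\ri^D$. They are thus counterexamples to the four-dimensional case of the statement in \cite{Je} recalled in the introduction.

\section{Appendix: the direction of $\xi$}\label{app}
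\begin{Proposition}\label{axis}
Let $P$ be the polygon of $\CP^2$, or of its blow-up at one or two points. If $(\xi,c)$ solves \eqref{bar} and $\xi\ne0$, then $\xi$ is fixed by a reflection in $\Aut(P)$.
\end{Proposition}
\begin{proof}
Let $H=\{|\lam_1|,|\lam_2|,|\lam_3|\le1\}$, and let $T_i$ be the triangle on which $\lam_i\ge1$ and $\lam_j\ge-1$ for $j\ne i$. On $T_i$ we have $\lam_j\le0$ for $j\ne i$. The polygon $P$ is the union of $H$ and the $T_i$, for $i$ in a nonempty set $I$.

After permuting the $\lam_i$, we may write
$$x=p\lam_1-r\lam_3,\qquad p,r\ge0,\qquad n=p+r>0.$$
Replacing $(\xi,c)$ by $(-\xi,-c)$ allows us to exchange the indices $1$ and $3$. If $p=0$ we may also exchange $1$ and $2$, and if $r=0$ we may exchange $2$ and $3$. If $\xi$ is fixed by no reflection in $\Aut(P)$, we are thus in one of the four cases below. In each we find a linear function $\ell$ with $\int_P\ell v\,d\mu\ne0$.

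We use the coordinates $x$ and $y=\lam_2$, in which $n\lam_1=x-ry$ and $n\lam_3=-x-py$. Let $L(x)$ be the length of the chord of $P$ at level $x$, and let $m(x)$ be the value of $y$ at its midpoint. With $d\mu$ normalized to be $dx\,dy$,
$$\int_P(y-\kappa x)\,v\,d\mu=\int(m-\kappa x)\,Lv\,dx\qquad(\kappa\in\R).$$

\emph{Case 1: $I=\{1,3\}$.} Every chord has its lower end at $y=-1$ and its upper end at some $y\le1$. So $m\le0$ and $m\not\equiv0$, and $\ell=y$ works.

\emph{Case 2: $I=\{2\}$ and $p,r>0$.} By \eqref{bar}, the integrals of $\lam_1v$ and $\lam_3v$ over $H$ must both be positive. On the chord of $H$ at level $s\in(0,n)$, the function $\lam_1$ ranges from $\max\{(s-r)/n,(s-r)/p\}$ to $\min\{1,(s+r)/n\}$. So for $G=H$ and $\ell=\lam_1$, the function $\Psi$ of Lemma \ref{wts} is a positive multiple of
$$\frac{4r}{n^2}-\frac{\big((s+r)^2-n^2\big)_+}{n^2s}-\Big(\frac1{p^2}-\frac1{n^2}\Big)\frac{(s-r)_+^2}s.$$
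This is nonincreasing. By symmetry the same holds for $\ell=-\lam_3$. Hence the two integrals cannot both be positive.

\emph{Case 3: $I=\{3\}$ and $p>0$.} For $x\le p$ the chord has its lower end at $y=-1$, so $m\le0$. For $x>p$ the chord runs from $(x-n)/r$ to $\min\{1,(n-x)/p\}$. If $r\le p$, it follows that $m\le0$ and $m\not\equiv0$, and $\ell=y$ works.

Let $r>p$. Then $m(x)/x=(1-p/|x|)_+/(2r)$ for $x\le r$, and $m(x)\le m(r)$ for $x\ge r$. Take $\kappa=m(r)/r$ and $\ell=\kappa x-y$. We have $\kappa x-m>0$ for $|x|>r$. The remaining part $G=P\cap\{|x|\le r\}$ satisfies $G=-G$. Its function $\Psi=L(s)(\kappa-m(s)/s)$ is a product of nonnegative nonincreasing functions.

Since $x<0$ on $T_3$, \eqref{bar} gives $\int_Hxv\,d\mu>0$, and so $\Gamma>0$. Lemma \ref{wts} now shows that $\int_G\ell v\,d\mu>0$. Hence $\int_P\ell v\,d\mu>0$.

\emph{Case 4: $I=\{1,2,3\}$ or $I=\{1,2\}$, and $p,r>0$.} The full triangle $T$ has its barycenter at $0$, and its chords are
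$$-1\le y\le\min\{(n+x)/r,\,(n-x)/p\}.$$
Denote their lengths and midpoints by $L_T$ and $m_T$. The trapezoid $I=\{1,2\}$ has the further constraint $y\ge-(n+x)/p$, which matters only for $x<-r$. Let $[x_0,x_1]$ be the range of $x$ on $P$. Put $x_*=-r$ if $P$ is the trapezoid and $p<r$, and put $x_*=x_0$ otherwise.

On $[x_*,x_1]$, each linear piece of $m$ has a nonnegative constant term, and the term is positive for $x>-r$. So $m(x)/x$ is nonincreasing on $[x_*,0)$ and strictly decreasing on $(0,x_1]$, and it tends to $\pm\infty$ as $x\to0^\pm$. Given $x'\in[x_*,0)$, put $\kappa=m(x')/x'$. There is then a point $x''\in(0,x_1]$, depending continuously on $x'$, such that $m-\kappa x$ is nonnegative on $[x',x'']$ and nonpositive on the rest of $[x_*,x_1]$. For $x'$ near $0$ we have $x''=x_1$.

By the intermediate value theorem, we can choose $x'$ so that one of the following holds.
\begin{enumerate}
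\item[(a)] $x'=x_*$ and $v(x')\ge v(x'')$.
\item[(b)] $v(x')=v(x'')$, or else $x''=x_1$ and $v(x')<v(x'')$.
\end{enumerate}
Let $C=\min\{v(x'),v(x'')\}$ and $\ell=y-\kappa x$. By Lemma \ref{wts}(a), $(v-C)(m-\kappa x)\ge0$ on $[x_*,x_1]$, and this product is not identically zero. Therefore
\begin{equation}\label{ineq}
\int_{P\cap\{x\ge x_*\}}\ell v\,d\mu>C\int_{P\cap\{x\ge x_*\}}\ell\,d\mu.
\end{equation}

If $P=T$, the right side vanishes, and we are done. If $P$ is the trapezoid and $p\ge r$, then $\kappa\le m(x_0)/x_0=0$. So $\ell\le0$ on $T_3$, and the right side equals $-C\int_{T_3}\ell\,d\mu\ge0$.

Finally, let $P$ be the trapezoid with $p<r$, and put $N=T\cap\{x\le-r\}$. We have $m_T-\kappa x\le0$ on $N$, so the right side of \eqref{ineq} equals $-C\int_N\ell\,d\mu\ge0$. It remains to estimate the integral of $\ell v$ over $P\cap N$.

Under (a), $m-\kappa x$ is linear on $[-n,-r]$. It vanishes at $-r$ and equals $\kappa n>0$ at $-n$. So that integral is nonnegative. Under (b), we have $v\le C$, $m\ge m_T$ and $L\le L_T$ on $[-n,-r]$. So that integral is at least $C\int_N\ell\,d\mu$. In both cases \eqref{ineq} gives $\int_P\ell v\,d\mu>0$.
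\end{proof}

\end{document}
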